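\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\C{{\mathcal C}}
\def\E{{\mathcal E}}\def\F{{\mathcal F}}\def\L{{\mathcal L}}
\def\cO{{\mathcal O}}\def\cS{{\mathcal S}}\def\cZ{{\mathcal Z}}
\def\ZZ{{\mathbb Z}}\def\PP{{\mathbb P}}\def\kk{{\Bbbk}}
\def\mP{\mathsf P}\def\mS{\mathsf S}\def\mN{\mathsf N}
\def\fP{\mathfrak P}\def\fN{\mathfrak N}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\Mat{\operatorname{Mat}}\def\tr{\operatorname{tr}}
\def\GL{\operatorname{GL}}\def\diag{\operatorname{diag}}
\def\Sym{\operatorname{Sym}}

\title[Minifolds of Euler degree 72]{Hyperplane sections and moduli of noncommutative Fano minifolds of Euler degree 72}
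\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the three-dimensional noncommutative Fano minifolds of Euler degree $72$ that have a smooth hyperplane section.
Two of the resulting families are dense in irreducible components of the moduli space, of dimensions $16$ and $2$.
The one-parameter family $\mathsf M_{72}(p,q)$ of Loginov and Orlov lies in the second component, and it meets another component exactly when $p=\pm q$.
\end{abstract}

\maketitle

\section*{Introduction}
We study the moduli of three-dimensional noncommutative Fano minifolds of Euler degree $72$.
Of the five possible Euler degrees, this is the only one that no variety attains \cite{LO1}.
Loginov and Orlov realize it in \cite{LO2} by a family $\mathsf M_{72}(p,q)$ that depends on the single parameter $p/q$.
They prove that its $\ZZ$-algebra $\L(p,q)$ is Koszul, AS-regular and noetherian, and they describe its section algebras and Serre functor.
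We extend these results to families with $16$ and $2$ moduli and show that both are dense in irreducible components.
The families come from a classification of minifolds with a smooth hyperplane section.

Let $\kk$ be algebraically closed of characteristic zero; statements about very general points assume that $\kk$ is uncountable.
Every minifold of Euler degree $72$ has a geometric helix generated by a collection with Euler matrix
\[
 A_{\mathrm{pr}}=\begin{pmatrix}1&3&11&18\\0&1&6&11\\0&0&1&3\\0&0&0&1\end{pmatrix}.
\]
We say that the $\ZZ$-algebra $\L$ of such a helix is \emph{of type $72$}.
It is Koszul and AS-regular of dimension $4$ and Gorenstein parameter $4$, and it is determined by a quadrilinear potential.
A \emph{hyperplane section} of $\L$ is a regular normalizing sequence $t$ of degree two, which is half of the anticanonical degree.
It has an associated nine-dimensional algebra $Z$, analogous to the even Clifford algebra of a quadric.
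We call $t$ \emph{smooth} if $Z$ is semisimple (Definition \ref{def:smooth}).

For semisimple $Z$, let $\tr$ be the sum of the matrix traces of its simple factors.
Orthogonal complements are taken for the form $\tr(xy)$.
Fix a primitive cube root of unity $\zeta$, put $a_0=\diag(1,\zeta,\zeta^2)$, and let $C\in\Mat_3$ be a cyclic permutation matrix.
A three-dimensional subspace $V\subset\Mat_3$ is \emph{nondegenerate} if it contains no matrix of rank one, and $\dim Vn\ge2$ and $\dim\alpha V\ge2$ for all nonzero columns $n$ and rows $\alpha$.

\begin{introtheorem}\label{A}
Let $\L$ be an algebra of type $72$ with a smooth hyperplane section $t$.
Then its potential is
\[
 \Phi(v,u,v',u')=\tr(a^{-1}vuv'u'),\qquad v,v'\in V,\quad u,u'\in V^\perp,
\]
where $V\subset Z$ has dimension three, and $a\in Z^\times$ satisfies $\tr a=0$ and $aV=Va$.
The pairs $(\L,t)$ form exactly three irreducible families and two further pairs:
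\[
\begin{array}{c|c|c|c|c}
 &Z&V&a&\text{moduli}\\ \hline
 \mathrm I&\kk^9&&\text{any}&17\\
 \mathrm{II}&\Mat_2\times\kk^5&&\text{central}&11\\
 \mathrm{III}&\Mat_3&\langle D_0,D_1C,D_2C^2\rangle&a_0&2\\
 \mathrm{IV}^{\pm}&\Mat_3&\mathfrak t\oplus\kk C&a_0^{\pm1}&0
\end{array}
\]
Here the $D_k$ are diagonal matrices and $\mathfrak t$ is the space of traceless diagonal matrices.
In cases {\rm I} and {\rm II}, a very general $V$ occurs, with every such $a$.
In case {\rm III}, the space $V$ occurs if and only if it is nondegenerate.
\end{introtheorem}

Let $E$ be a smooth curve of genus one with line bundles $L$ and $M$ of degrees $3$ and $6$.
Let $\Pi\subset H^0(L\otimes M)$ be a pencil without base points.
Put $L_i=L$ for even $i$ and $L_i=M$ for odd $i$, and define
\[
 \E=\bigoplus_{i\le j}H^0(L_i\otimes\cdots\otimes L_{j-1}),\qquad
 \L(E,L,M,\Pi)=(\E/\langle\Pi\rangle)^!.
\]

\begin{introtheorem}\label{B}
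Every algebra $\L(E,L,M,\Pi)$ is of type $72$, and the general member of family {\rm I} has this form.
Let $\L$ be one of these algebras, or any algebra in case {\rm III} or $\mathrm{IV}^\pm$.
Then $\L$ is noetherian and has a $2$-periodicity $\theta$ with the following properties.
\begin{enumerate}
\item The section algebra $\widetilde R=\bigoplus_m\L_{0,2m}$ is Koszul, noetherian and AS-Gorenstein, with $\dim\widetilde R_m=\frac32(m+1)^3-\frac12(m+1)$.
\item The category $\operatorname{qprf}\L$ is the category of perfect complexes on a Fano minifold of Euler degree $72$.
Its Serre functor acts on the helix by $\theta^2[3]$, and its anticanonical algebra is $\widetilde R^{(2)}$.
\end{enumerate}
\end{introtheorem}

The next theorem concerns the moduli space of all algebras of type $72$, with or without a hyperplane section.

\begin{introtheorem}\label{C}
\leavevmode
\begin{enumerate}
\item The algebras of family {\rm I} are dense in an irreducible component with $16$ moduli.
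If $M^3\not\cong L^6$, then $\L(E,L,M,\Pi)$ determines $(E,L,M,\Pi)$.
\item The algebras of family {\rm III} are dense in an irreducible component with $2$ moduli, which contains every $\L(p,q)$.
It is the only component through $\L(p,q)$ if and only if $p\ne\pm q$.
\item There is a further component with at least $16$ moduli, whose very general member has no smooth hyperplane section.
\end{enumerate}
\end{introtheorem}

Part (3) shows that the hypothesis of Theorem \ref{A} cannot be dropped.
We do not determine all components of the moduli space.
We also leave open the exact set of spaces $V$ in cases I and II, and the noetherian property for the algebras not covered by Theorem \ref{B}.

The passage between normalizing sequences in dual Koszul algebras comes from \cite{ST,PP,SV} and is used in \cite{LO2}.
The algebra $Z$ is the analogue of the algebra $C(A)$ of Smith and Van den Bergh, whose semisimplicity detects smoothness of a noncommutative quadric \cite[Theorem 5.6]{SV}, \cite[Section 5]{MU}.
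Related classifications are those of central extensions of noncommutative planes \cite{LSV} and of noncommutative central conics \cite{HMW}.
The computation of Koszul duals by autoequivalences of an elliptic curve follows Polishchuk \cite{Po}.
Rains \cite{Ra} relates algebras of vector bundles on elliptic curves to noncommutative del Pezzo surfaces.
For $Z=\kk^9$, the passage from $V$ to $V^\perp$ is the Gale transform \cite{EP}.

Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:families}, \ref{sec:section} and \ref{sec:moduli}, respectively.

\section{Preliminaries}

\subsection{$\ZZ$-algebras and normalizing sequences}
We use the terminology of \cite[Section 1]{LO2}, but write $\A_{ij}$ for $\A_j^i$.
Thus products are maps $\A_{ij}\otimes\A_{jk}\to\A_{ik}$, and $\A_{ij}$ has degree $j-i$.
Isomorphisms preserve indices.
For connected $\A$, put $\mP_i=e_i\A$ and let $\mS_i$ be its simple quotient.
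If $\A$ is quadratic, then $\A^!$ is the connected algebra with generators $\A_{i,i+1}^*$ and the orthogonal relations.
It is opposite to the algebra $\widehat\A$ of \cite{LO2}.

By a \emph{normal sequence} we mean a normalizing sequence $s_i\in\A_{i,i+2}$ that is regular on both sides, taken up to rescaling of its terms.
It defines a $2$-periodicity $\phi$ by $xs_j=s_i\phi(x)$ for $x\in\A_{ij}$.
The next two lemmas are standard for graded algebras \cite{ATV,PP,SV}.

\begin{lemma}\label{duality}
Let $s$ be a normal sequence in a Koszul algebra $\A$, and put $\bar\A=\A/\langle s\rangle$.
Then $\bar\A$ is Koszul, and $\A^!=\bar\A^!/\langle t\rangle$ for a normal sequence $t$.
If $\bar\A$ is noetherian, then so is $\A$.
\end{lemma}
\begin{proof}
The complex $\mS_i\otimes^{\mathbf L}_\A\bar\A$ has homology $\mS_i$ and $\mS_{i+2}$ in degrees $0$ and $1$.
It defines a class $t_i\in\Ext^2_{\bar\A}(\mS_i,\mS_{i+2})$ and a long exact sequence
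\[
 \cdots\to\Ext^{n-2}_{\bar\A}(\mS_{i+2},\mS_j)\xrightarrow{t_i}
 \Ext^n_{\bar\A}(\mS_i,\mS_j)\to\Ext^n_\A(\mS_i,\mS_j)\to\cdots.
\]
Induction on $n$ shows that $\bar\A$ is Koszul.
The sequence then breaks into short exact sequences $0\to\bar\A^!_{i+2,j}\to\bar\A^!_{ij}\to\A^!_{ij}\to0$.
Together with the same argument for left modules, this shows that $t$ is normal.

For a submodule $\mN\subseteq\mP_i$, let $\mN^{(n)}\subseteq e_i\bar\A$ be spanned by the classes of the elements $x\in\A_{ij}$ with $xs_js_{j+2}\cdots s_{j+2n-2}\in\mN$.
These submodules form an ascending chain.
The usual Hilbert basis argument proves the last assertion, on either side.
\end{proof}

\begin{lemma}\label{veronese}
Let $\rho:\ZZ\to\ZZ$ be strictly increasing.
The restriction of a Koszul algebra to $\rho(\ZZ)$, reindexed by $\rho$, is Koszul.
\end{lemma}
\begin{proof}
Over a Koszul algebra, syzygies and truncations of modules with linear resolutions have linear resolutions.
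Let $\mN$ have a linear resolution and be generated at $\rho(m)$.
Its projective cover restricts to a projective cover.
The kernel is the restriction of $(\Omega\mN)_{\ge\rho(m+1)}$, which has a linear resolution and is generated at $\rho(m+1)$.
Now iterate, starting from $\mS_{\rho(m)}$.
\end{proof}

\subsection{Algebras of type 72 and their potentials}

\begin{definition}
A connected Koszul $\ZZ$-algebra $\L$ is \emph{of type $72$} if $\F=\L^!$ is Frobenius of index four, and the dimensions of $\F_{ii},\ldots,\F_{i,i+4}$ are $(1,3,7,6,1)$ for even $i$ and $(1,6,7,3,1)$ for odd $i$.
\end{definition}

The Hilbert matrix $\widehat H$ of $\F$ satisfies $\widehat H(-z)\widehat H(z)=(1-z^2)^4I_2$, so $H_\L=\widehat H/(1-z^2)^4$, as in \cite[Corollary 4.5]{LO2}.
By \cite[Section 4]{BP}, these algebras are AS-regular of dimension $4$ and Gorenstein parameter $4$, and they are exactly the algebras of geometric helices with Euler matrix $A_{\mathrm{pr}}$.
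Maximal unipotence and the Euler degree depend only on this matrix, so each of them defines a minifold of Euler degree $72$.
Every such minifold arises in this way, by \cite[Theorems I and II]{LO1} and because mutations preserve geometric helices \cite[Section 2]{BP}.

Write $V,U,\bar V,\bar U$ for $\F_{01},\F_{12},\F_{23},\F_{34}$.
The \emph{potential} is the product $\Phi:V\otimes U\otimes\bar V\otimes\bar U\to\F_{04}\cong\kk$.
The Frobenius $4$-periodicity identifies all fourfold products of generators with cyclic permutations of $\Phi$.
Hence $\Phi$ determines $\F$: each $\F_{ij}$ is the tensor product of its generator spaces modulo the kernel of the pairing with the complementary factors.

Let $\fP$ be the variety of quadrilinear forms that are nondegenerate in each argument and have rank $7$ both on $(V\otimes U)\times(\bar V\otimes\bar U)$ and on $(U\otimes\bar V)\times(\bar U\otimes V)$.
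The same rule defines a flat family of Frobenius algebras over $\fP$.
By semicontinuity of the homology of the bar complex, its Koszul points form a countable intersection of open sets.
Isomorphism classes of algebras of type $72$ are the orbits of Koszul points under $G=(\GL_3\times\GL_6)^2$.

A \emph{component of the moduli space} is an irreducible component of $\fP$ that contains a Koszul point.
Its \emph{number of moduli} is the codimension of a general orbit.
A three-dimensional torus of scalars acts trivially, so all orbits have dimension at most $87$.

\subsection{Noncommutative projective planes}\label{planes}
Let $N_0,N_1$ be three-dimensional spaces and let $V\subset\Hom(N_1,N_0)$ have dimension three.
The inclusion is a tensor in $V^*\otimes N_1^*\otimes N_0$.
Let $\cS$ be the $3$-periodic quadratic algebra with generator spaces $V^*,N_1^*,N_0$, whose relations are the contractions of this tensor.
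It is a three-dimensional quadratic AS-regular algebra exactly when $V$ is nondegenerate \cite[Sections 6--7]{BP}.
In that case it comes from a graded AS-regular algebra \cite[Section 4.2]{VB2}, so it is a Koszul noetherian domain \cite{ATV,ATV2}.

From now on $\rho(2m)=3m$, $\rho(2m+1)=3m+1$ and $J=\rho(\ZZ)$.
A subscript $J$ denotes the reindexed restriction to $J$.
The Hilbert matrix of $\cS_J$ is $\widehat H/(1-z^2)^3$ \cite[Corollaries 4.4 and 4.5]{LO2}.

\section{Hyperplane sections and the quadratic dual}
In this section, we describe algebras with a smooth hyperplane section by linear algebra data.
We then use polynomial growth to restrict these data.

\subsection{The algebra $Z$}
Let $t$ be a normal sequence in an algebra $\L$ of type $72$.
Put $\C=\L/\langle t\rangle$ and $\B=\C^!$.
By Lemma \ref{duality}, we have $\F=\B/\langle s\rangle$ for a normal sequence $s$.
Thus $H_\B=\widehat H/(1-z^2)$, so that $\dim\B_{i,i+2}=8$ and $\dim\B_{ij}=9$ for $j-i\ge3$.

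Let $\cZ=\B[s^{-1}]$, with components $\cZ_{ij}=\varinjlim_n\B_{i,j+2n}$ for all $i,j\in\ZZ$.
These components have dimension nine.
We have $\B\subset\cZ$, with equality in degrees at least three.

\begin{definition}\label{def:smooth}
The hyperplane section $t$ is \emph{smooth} if $Z=\cZ_{00}$ is semisimple.
\end{definition}

Conversely, let $Z$ be semisimple of dimension nine, let $V\subset Z$ have dimension three, and put $U=V^\perp$.
Put $X_i=V$ for even $i$ and $X_i=U$ for odd $i$.
Multiplication in $Z$ defines a connected algebra $\B(Z,V)$ with components
\[
 \B_{ii}=\kk,\qquad\B_{i,i+1}=X_i,\qquad\B_{i,i+2}=\ker\tr,\qquad\B_{ij}=Z\quad(j-i\ge3).
\]
We call $V$ \emph{admissible} if this algebra is Koszul.
A \emph{twisting pair} consists of $a,b\in Z^\times$ with $aV=Vb$ and $\tr a=\tr b=0$.
Data $(Z,V,a,b)$ are considered up to isomorphisms of $Z$, rescaling of $a$ and $b$, and the substitutions
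\begin{equation}\label{gauge}
 (V,a,b)\longmapsto(gVh,\ gag^{-1},\ h^{-1}bh),\qquad g,h\in Z^\times.
\end{equation}

\begin{theorem}\label{dictionary}
Isomorphism classes of pairs $(\L,t)$ with $t$ smooth correspond bijectively to classes of data $(Z,V,a,b)$, where $V$ is admissible and $(a,b)$ is a twisting pair.
Here $\B=\B(Z,V)$, $s_{2m}=a$, $s_{2m+1}=b$, and the potential is $\tr(a^{-1}vuv'u')$.
\end{theorem}
\begin{proof}
Start with $(\L,t)$.
The objects $i$ and $i+2$ of $\cZ$ are isomorphic, and $\B$ is generated in degree one.
Hence $\cZ_{ij}\cZ_{jk}=\cZ_{ik}$ for all $i,j,k$, and $\cZ_{01}$ is a Morita equivalence.
Write $\cZ_{00}=\prod\Mat_{n_\alpha}$ and $\cZ_{11}=\prod\Mat_{m_\alpha}$ accordingly.
Then $\sum n_\alpha^2=\sum m_\alpha^2=\sum n_\alpha m_\alpha=9$, so $n_\alpha=m_\alpha$.
Thus all objects of $\cZ$ are isomorphic.

The hyperplane $\B_{i,i+2}$ is given by $\tr(c_ix)=0$ for some $c_i\in\cZ_{i+2,i}$.
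Suppose that $c_i$ is not invertible.
Then the spaces $I_j=\{x\in\cZ_{ij}:c_ix=0\}$ are nonzero and form a right module, and $I_j\subseteq\B_{ij}$ for $j\ge i+2$.
Take $x\in I_j\setminus\B_{ij}$ with $j$ maximal.
The element $xs_j$ has nonzero class in $\F_{i,j+2}$, and
\[
 xs_j\B_{j+2,j+3}=x\B_{j,j+1}s_{j+1}\subseteq\B_{i,j+1}s_{j+1}.
\]
This class has degree at most three and is killed by the generators, contrary to the Frobenius property.
So every $c_i$ is invertible.

Identify the objects $i$ and $i+2$ by $c_i$, and choose an isomorphism between $0$ and $1$.
Every $\cZ_{ij}$ becomes $Z$, and $\B_{i,i+2}$ becomes $\ker\tr$.
Consecutive generator spaces are orthogonal and have complementary dimensions.
Hence $\B=\B(Z,V)$.

Normality gives $s_iX_i=X_is_{i+1}$ for all $i$.
Passing to orthogonal complements, we obtain $X_{i+1}s_i=s_{i+1}X_{i+1}=X_{i+1}s_{i+2}$.
Therefore $s_{i+2}s_i^{-1}$ is orthogonal to $X_iX_{i+1}=\ker\tr$ and is a scalar.
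After rescaling, $s$ is given by a twisting pair.
Other choices in this construction give equivalent data.

Conversely, a twisting pair defines a normal sequence $s$ in $\B=\B(Z,V)$, and inverting $s$ recovers $Z$.
If $V$ is admissible, then $\F=\B/\langle s\rangle$ is Koszul by Lemma \ref{duality} and has the required dimensions.
The functional $\varepsilon_i(x)=\tr(s_i^{-1}x)$ identifies $\F_{i,i+4}$ with $\kk$.
By inspection, $\B_{j,i+4}^\perp=\B_{i+2,j}$.
So if $x\in\B_{ij}$ satisfies $\varepsilon_i(x\B_{j,i+4})=0$, then $x\in s_i\B_{i+2,j}$.
Since $\dim\F_{ij}=\dim\F_{j,i+4}$, the algebra $\F$ is Frobenius.
Lemma \ref{duality} supplies the hyperplane section of $\L=\F^!$.
\end{proof}

For later use, note that
\begin{equation}\label{nakayama}
 \varepsilon_i(xy)=\varepsilon_j(y\cdot s_i^{-1}xs_j),\qquad x\in\F_{ij},\quad y\in\F_{j,i+4}.
\end{equation}

\subsection{Growth}

\begin{proposition}\label{growth}
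Let $V\subset Z$ be admissible.
\begin{enumerate}
\item The algebra $Z$ is not $\Mat_2\times\Mat_2\times\kk$.
\item If $Z=\Mat_3$, then $V$ is nondegenerate.
\item If $Z=\Mat_2\times\kk^5$, then $V\to\Mat_2$ is injective.
The five coordinates define five distinct points of $\PP(V^*)$, no four of which are collinear.
\end{enumerate}
\end{proposition}
\begin{proof}
For arbitrary $V$, consider the tensors in $X_0\otimes\cdots\otimes X_{n-1}$ that are killed by the multiplication of any two adjacent factors.
The dimension $d_n(V)$ of this space is upper semicontinuous in $V$.
For admissible $V$ it equals $\dim\B^!_{0n}$, which grows polynomially because $H_{\B^!}=\widehat H/(1-z^2)^3$.

Write $v\to v'$ if $vu=uv'=0$ for some nonzero $u\in U$.
We use two lower bounds.

(a) Suppose that $\{z\in Z:vz=zv=0\}$ has dimension at least four for some nonzero $v\in V$.
This space is orthogonal to $v$, so it meets $U$ in a space $U'$ of dimension at least two.
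The tensors in $(v\otimes U')^{\otimes n}$ give $d_{2n}\ge2^n$.

(b) Suppose that each point of a nonempty set $\Sigma\subset\PP(V)$ has two distinct successors in $\Sigma$.
Paths starting at a fixed point give $2^n$ tensors $v\otimes u\otimes v'\otimes\cdots$ of length $2n+1$.
They are independent by induction on $n$, since the two successors are independent.
Hence $d_{2n+1}\ge2^n$.

For (1), take $V$ general.
The two determinants define conics in $\PP(V)$ meeting in four points.
For distinct $v,v'$ among them, the space $\{z:vz=zv'=0\}$ has dimension at least two and is orthogonal to $v$ and $v'$.
It therefore meets $U$, and (b) applies.
By semicontinuity, the same bound holds for every $V$.

For (2), bound (a) excludes matrices of rank one.
Suppose that $\dim Vn\le1$ for some $n\ne0$.
After a substitution \eqref{gauge}, the space $V$ lies in the algebra $\mathfrak p$ of matrices preserving $\kk n$.
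For general $V\subset\mathfrak p$, there are two points of $\PP(V)$ at which both diagonal blocks are singular.
Let $v,v'$ be any of these, possibly equal.
Then $vn=0$, and there is a row $\alpha\ne0$ with $\alpha n=0$ and $\alpha v'=0$.
The matrix $n\alpha\in\mathfrak p^\perp\subset U$ shows that $v\to v'$.
So (b) and semicontinuity exclude every $V\subset\mathfrak p$.
Transposition preserves $d_{2n+1}$ and gives the condition on rows.

For (3), bound (a) gives injectivity and excludes four collinear points.
Suppose that two coordinates are linearly dependent on $V$.
Then some nonzero $u\in U$ is supported on these two factors, and it is killed on both sides by a two-dimensional subspace of $V$.
So (b) applies.
\end{proof}

\section{The three families}\label{sec:families}
By Proposition \ref{growth}, the algebra $Z$ is $\kk^9$, $\Mat_3$ or $\Mat_2\times\kk^5$.
In this section, we find the twisting pairs and construct admissible subspaces in each case.

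\subsection{Elliptic curves}\label{elliptic}
We use the data $(E,L,M,\Pi)$ and the algebra $\E$ of the introduction.
For $K\in D^b(E)$, put
\[
 \Psi_n(K)=L_n\otimes\operatorname{Cone}\bigl(\mathbf R\Gamma(K)\otimes\cO\to K\bigr)[-1].
\]
This is an autoequivalence, since $\cO$ is spherical \cite{SeT}.
Define objects $K_{in}$ for all $i,n\in\ZZ$ by $K_{ii}=L_i$ and $K_{in}=\Psi_n(K_{i,n-1})$.

\begin{proposition}\label{curve}
The algebra $\E$ is Koszul.
There are stable bundles $G_i$ of rank three and strictly increasing degrees with $\E^!_{ij}=\Hom(G_i,G_j)$, the product being $xy=y\circ x$.
The algebra $\E^!$ is noetherian.
\end{proposition}
\begin{proof}
We claim that for $n\ge i$ the object $K_{in}$ is a stable bundle of slope greater than $\frac12\deg L_n$.
This holds for $n=i$.
A stable bundle of slope $\mu>1$ is globally generated and has no $H^1$.
So the claim for $n$ gives an exact sequence
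\begin{equation}\label{kernel}
 0\to K_{i,n+1}\otimes L_{n+1}^{-1}\to H^0(K_{in})\otimes\cO\to K_{in}\to0.
\end{equation}
The bundle $K_{i,n+1}$ is simple, hence stable, and has slope $\deg L_{n+1}-\mu/(\mu-1)$.
The decreasing function $\mu/(\mu-1)$ interchanges $3/2$ and $3$, which proves the claim.

Let $\mN_{in}$ be the module with components $H^0(K_{in}\otimes L_{n+1}\otimes\cdots\otimes L_{j-1})$ for $j>n$.
Then $\mN_{ii}=\ker(\mP_i\to\mS_i)$, and \eqref{kernel} gives exact sequences
\[
 0\to\mN_{i,n+1}\to H^0(K_{in})\otimes\mP_{n+1}\to\mN_{in}\to0.
\]
They form a linear resolution of $\mS_i$, so $\E$ is Koszul.

For $j>i$, Serre duality and \eqref{kernel} give
\[
 \E^!_{ij}=H^0(K_{i,j-1})^*=\Hom(K_{ij},K_{jj})=\Hom(K_{i0},K_{j0}).
\]
The functors $\Psi_n$ carry a morphism $K_{ij}\to K_{jj}$ to morphisms $K_{in}\to K_{jn}$ compatible with \eqref{kernel}.
These lift the corresponding Ext class to a map of resolutions.
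Hence the Yoneda product is composition.

On pairs (rank, degree), the functor $\Psi_1$ takes $\kappa=(2,3)$ to $\kappa'=(1,3)$, and $\Psi_2$ takes $\kappa'$ to $\kappa$.
Since $\chi(\kappa,L)=\chi(\kappa',M)=3$, we have $\chi(\kappa,K_{i0})=3$ for all $i$.
Choose an autoequivalence taking the primitive class $\kappa$ to $(0,-1)$, and let $G_i$ be the image of $K_{i0}$.
It is simple of rank three, so it is an even shift of a stable bundle.
As $\dim\Hom(G_i,G_{i+1})\ge3$, all shifts agree and the degrees strictly increase.
We may take the common shift to be zero.

Let $\mN\subseteq\bigoplus_i\Hom(G_i,G_j)$ be a submodule.
The images of its elements generate a subsheaf $G'\subseteq G_j$, and finitely many of them give a surjection $\bigoplus_kG_{i_k}\to G'$.
Its kernel $K$ satisfies $\Ext^1(G_i,K)=0$ for $i\ll0$, because the slopes of the stable bundles $G_i$ tend to $-\infty$.
So the chosen elements generate $\mN$ at all but finitely many indices, and $\mN$ is finitely generated.
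The dual bundles give the assertion on the other side.
\end{proof}

\begin{proposition}\label{familyI}
The algebra $\L(E,L,M,\Pi)$ is noetherian and of type $72$, and it has a hyperplane section with $Z=\kk^9$.
A subspace $V\subset\kk^9$ is admissible whenever the coordinates define nine distinct points on a smooth cubic in $\PP(V^*)$.
All algebras obtained from such a $V$ have the form $\L(E,L,M,\Pi)$.
\end{proposition}
\begin{proof}
Choose a basis $s,s'$ of $\Pi$ such that the divisor $D$ of $s$ is reduced.
The section $s$ defines a normal sequence in $\E$, and restriction to $D$ has kernel $\langle s\rangle$.
Restriction is surjective in degrees at least three.
In degree two its image is the hyperplane given by the residue theorem, and all nine coefficients of this hyperplane are nonzero.

Trivialize $L|_D$, and then trivialize $M|_D$ so that the hyperplane becomes $\ker\tr$.
We obtain $\E/\langle s\rangle=\B(\kk^9,V)$ with $V=H^0(L)$.
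This algebra is Koszul by Proposition \ref{curve} and Lemma \ref{duality}, and $a=b=s'|_D$ is a twisting pair.
So Theorem \ref{dictionary} applies.
By Lemma \ref{duality}, two successive quotients by normal sequences lead from $\L$ to $\E^!$, so $\L$ is noetherian.

Conversely, given nine distinct points $D$ on a smooth cubic $E$, take $L=\cO(1)$ and $M=\cO(D)\otimes L^{-1}$.
Then $\B(\kk^9,V)=\E/\langle s\rangle$ as above.
For a twisting pair, $ab^{-1}$ preserves $V$, so it is orthogonal to $VU=\ker\tr$ and is a scalar.
Finally, $a$ lifts to a section $s'$ with no zero on $D$.
\end{proof}

For $M=L^2$ we obtain $\F=(\kk[x,y,z]/(f_1,f_2,f_3))_J$, where $\langle f_1,f_2,f_3\rangle$ is an arbitrary net of cubics without base points.
The net $\langle x^3,y^3,z^3\rangle$ gives $\L(1,1)$ by \cite[Proposition 3.2]{LO2}.

\subsection{Planes as hyperplane sections}

\begin{proposition}\label{plane-dual}
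A subspace $V\subset\Mat_3$ is admissible if and only if it is nondegenerate.
In that case $\B(\Mat_3,V)^!\cong\cS_J$.
\end{proposition}
\begin{proof}
Necessity is part of Proposition \ref{growth}.
Let $V$ be nondegenerate.
The algebra $\cS_J$ is Koszul by Lemma \ref{veronese}, so $\cS_J^!$ has the same Hilbert matrix as $\B=\B(\Mat_3,V)$.
The generator spaces of $\cS_J$ are $V^*$ and $\Hom(N_1,N_0)/V=U^*$.
Its quadratic relations are the matrix entries of $vu$ and of $uv$, viewed as bilinear forms.
We obtain a homomorphism $\cS_J^!\to\B$ that is injective, and hence bijective, in degrees at most two.

It remains to prove surjectivity, for which it suffices that $\mathfrak{sl}_3X_i=\Mat_3$.
If $c$ is orthogonal to $\mathfrak{sl}_3X_i$, then $X_ic\subseteq\kk$.
Since $\dim X_i>1$, the matrix $c$ is singular, so $X_ic=0$.
Then $\mathfrak{sl}_3c=X_{i-1}X_ic=0$, and $c=0$.
\end{proof}

\begin{proposition}\label{familyIII}
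The data with $Z=\Mat_3$ are exactly those of cases {\rm III} and $\mathrm{IV}^\pm$ in Theorem \ref{A}.
Each $\L(p,q)$ belongs to case {\rm III}.
\end{proposition}
\begin{proof}
Let $(a,b)$ be a twisting pair.
The semisimple parts $(a_s,b_s)$ also form a twisting pair.
So $V$ has a basis of matrices $v$ with $a_sv=\gamma vb_s$, where $\gamma\in\kk^*$ depends on $v$.
Since $\operatorname{rk}v\ge2$, the characteristic polynomials of $a$ and $\gamma b$ have a common quadratic factor.
Both traces vanish, so the polynomials coincide.

We may therefore assume that $a_s=b_s$.
Multiplication by each $\gamma$ then preserves the spectrum of $a$.
If all $\gamma$ equal $1$, then $V$ commutes with the nonscalar matrix $a_s$ and preserves a one-dimensional eigenspace.
This contradicts nondegeneracy.
Hence the spectrum is proportional to $(1,\zeta,\zeta^2)$, and we may take $a=b=a_0$.

Now $V=V_0\oplus V_1C\oplus V_2C^2$, where the $V_k$ are spaces of diagonal matrices.
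Multiplication of $V$ by $C$ permutes their dimensions cyclically.
So we may assume that these are $(1,1,1)$, $(2,1,0)$ or $(2,0,1)$.
The first possibility is case III.

In the other two cases $V_0$ contains no matrix of rank one, so multiplication by a diagonal matrix takes it to $\mathfrak t$.
The remaining generator is $DC^{\pm1}$.
Nondegeneracy at the coordinate vectors shows that $D$ is invertible, and diagonal conjugation makes $D$ scalar.
A transposition inverts both $C$ and $a_0$, so we obtain $\mathrm{IV}^\pm$.
These two data are inequivalent, because the spectra $(1,1,\zeta^{\pm1})$ of $v\mapsto avb^{-1}$ on $V$ are not proportional.

The space $\mathfrak t\oplus\kk C$ is nondegenerate.
Indeed, $D+zC$ has a minor equal to $\pm z^2$, and nonzero elements of $\mathfrak t$ have rank at least two.
Also $\dim\mathfrak tn=2$ unless $n$ is a coordinate vector, in which case $Vn=\langle n,Cn\rangle$.
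The same holds for rows.

By \cite[Theorem 4.3 and Lemma 4.6]{LO2}, the algebra $\L(p,q)$ has a hyperplane section with $\C\cong\cS_J$ for a quantum polynomial algebra $\cS$.
So $\B=\B(\Mat_3,V)$, where $V$ is spanned by the three quantum commutators.
The regular elements $s_i$ are invertible matrices, hence $Z=\Mat_3$.
The determinant on $V$ is a multiple of a monomial.
On $\mathfrak t\oplus\kk C$ it is the irreducible cubic $d_1d_2d_3+z^3$, where $d_1+d_2+d_3=0$.
So we are in case III.
\end{proof}

\subsection{The mixed case}
Let $S$ be the algebra on three anticommuting generators $y_1,y_2,y_3$, and put $Q=\langle y_1^2,y_2^2,y_3^2\rangle$.
For $r=(r_1,r_2,r_3)\in Q^3$, put $f_k=y_kr_k$ and $F_r=S/(f_1,f_2,f_3)$.

\begin{proposition}\label{familyII}
For $r$ in a neighbourhood of $(y_1^2,y_2^2,y_3^2)$, the algebra $\L_r=(F_r)_J^!$ is of type $72$.
At that point it is $\L(-1,1)$.
For general $r$ it has a hyperplane section with $Z=\Mat_2\times\kk^5$.
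\end{proposition}
\begin{proof}
The elements $f_k$ are normal.
We have $S=\bigoplus_\epsilon y^\epsilon\kk[Q]$, where $\epsilon\in\{0,1\}^3$.
Multiplication by $f_k$ changes only $\epsilon_k$, and it maps into the summand $\epsilon$ by the factor $\pm y_k^{2-2\epsilon_k}r_k$.
For each $\epsilon$, these three factors form a regular sequence in $\kk[Q]$ when $r$ is near $(y_k^2)$.
So $f_1,f_2,f_3$ is a regular sequence.
By the Rees lemma, $F_r$ is Frobenius, with Hilbert series $(1+z+z^2)^3$.
Since $J+6=J$, the first assertion follows from Lemmas \ref{duality} and \ref{veronese}.
The second is \cite[Proposition 3.2]{LO2} with $\nu=-1$.

Take $\B=(S/(f_1,f_2))_J$ and $s=f_3$.
Put $\xi=y_1y_3^{-1}$ and $\eta=y_2y_3^{-1}$.
The elements $\bar r_k=r_ky_3^{-2}$ are general affine functions of $\xi^2$ and $\eta^2$, and
\[
 Z=\bigl(\kk\langle\xi,\eta\rangle/(\xi\eta+\eta\xi,\ \xi\bar r_1,\ \eta\bar r_2)\bigr)[\bar r_3^{-1}].
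\]
This algebra has five characters, given by $\xi=\eta=0$, by $\xi=\bar r_2=0$, and by $\eta=\bar r_1=0$.
It also has a two-dimensional simple module on which $\bar r_1=\bar r_2=0$.
Since $\dim Z=9$, we obtain $Z=\Mat_2\times\kk^5$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{A}]
Let $V$ be admissible and let $a,b\in Z^\times$ satisfy $aV=Vb$.
If $Z=\kk^9$, then $ab^{-1}$ is scalar, as in Proposition \ref{familyI}.

Let $Z=\Mat_2\times\kk^5$.
The map $v\mapsto avb^{-1}$ fixes the five points of Proposition \ref{growth}(3).
Four of them are in general position, so this map is scalar.
After rescaling $b$, we have $av=vb$ for all $v\in V$, and the five scalar components of $a$ and $b$ agree.
The three-dimensional image $V'\subset\Mat_2$ of $V$ contains an invertible matrix $v_0$.
The matrix component of $a$ commutes with $V'v_0^{-1}$, so it is scalar.
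Thus $a=b$ is central.

In both cases, every invertible central $a$ of trace zero gives a twisting pair.
Admissible subspaces exist by Propositions \ref{familyI} and \ref{familyII}, so very general subspaces are admissible by semicontinuity.
Together with Theorem \ref{dictionary} and Propositions \ref{growth}, \ref{plane-dual} and \ref{familyIII}, this gives the list and the formula for the potential.

It remains to count moduli.
Both the Grassmannian and the group in \eqref{gauge} have dimension $18$.
By the preceding paragraphs, the stabilizer of $V$ has dimension $10$ in case I and $7$ in case II.
Up to scale, $a$ depends on $7$ and $4$ parameters, respectively.
This gives $17$ and $11$ moduli.

In case III the space $V$ ranges over a nonempty open subset of $(\PP^2)^3$.
Up to a finite group, equivalences are left and right multiplications by diagonal matrices $(g_i)$ and $(h_j)$.
These fix a general $V$ only if $g_ih_j$ depends on $j-i$ modulo $3$, which leaves finitely many possibilities up to scalars.
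So there are $6-4=2$ moduli.
\end{proof}

\section{Section algebras and the Fano minifolds}\label{sec:section}
In this section, we deduce Theorem \ref{B} from the classification.

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{familyI} proves the first sentence and shows that $\L(E,L,M,\Pi)$ is noetherian.
In cases III and $\mathrm{IV}^\pm$ we have $\L/\langle t\rangle\cong\cS_J$, so $\L$ is noetherian by Lemma \ref{duality}.

In all cases $a=b$ and $a^3$ is central.
The maps $x\mapsto axa^{-1}$ from $\F_{ij}$ to $\F_{i+2,j+2}$ form a $2$-periodicity.
Its square is $x\mapsto a^{-1}xa$, which is the Frobenius periodicity by \eqref{nakayama}.
Let $\theta$ be the dual periodicity of $\L$, and use it to multiply in $\widetilde R$.

The algebra $\widetilde R$ is a Veronese restriction of $\L$.
So it is noetherian, and it is Koszul by Lemma \ref{veronese}.
From $H_\L$ we obtain $H_{\widetilde R}=(1+7z+z^2)/(1-z)^4$, which gives the stated dimensions.

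For the Gorenstein condition we argue as in \cite{JZ}.
Since $\L$ is noetherian and AS-regular, its local cohomology is concentrated in degree four.
There it is the dual bimodule twisted by a $4$-periodicity, with components $\L_{j,i-4}^*$.
Restriction to $2\ZZ$ is an equivalence on tails \cite[Proposition 1.1]{LO2}, so it commutes with local cohomology.
Hence the torsion functor of $\widetilde R$ has cohomological dimension four, and $\mathbf R\Gamma_{\mathfrak m}(\widetilde R)^*\cong\widetilde R(-2)[4]$ on each side.
By local duality \cite[Theorem 5.1]{VB1}, the algebra $\widetilde R$ is AS-Gorenstein with parameters $(4,2)$.

Finally, the proof of \cite[Theorem 6.1]{LO2} uses three properties of $\L(p,q)$: it is of type $72$, it is noetherian, and its Frobenius periodicity is dual to $\theta^2$.
We have established all three for $\L$, so that proof gives (2).
\end{proof}

\section{Components of the moduli space}\label{sec:moduli}
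In this section, we prove Theorem \ref{C}.
Let $\fP_{\mathrm I}$ and $\fP_{\mathrm{III}}$ be the closures in $\fP$ of the unions of the orbits in families I and III.
Both are irreducible.

\subsection{A symmetry of the potential}
For $\Phi\in\fP$, the two rank conditions give factorizations
\begin{equation}\label{factor}
 \Phi(x,u,y,\bar u)=\langle A(x)u,B(y)\bar u\rangle=\langle A'(x)\bar u,B'(y)u\rangle.
\end{equation}
Here $A,B,A',B'$ are $7\times6$ matrices of linear forms in three variables, which describe the products of two generators of $\F$.
Let $\fP^\circ\subset\fP$ be the open set where each of them drops rank at only finitely many points of $\PP^2$.

\begin{proposition}\label{symmetry}
Let $\Phi\in\fP^\circ$.
The linear maps $\iota:U\to\bar U$ for which $\Phi(x,u,y,\iota u')$ is symmetric in $u,u'$ form a line spanned by an isomorphism.
\end{proposition}
\begin{proof}
By the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}, the matrix $A$ is a minimal presentation of the ideal generated by its signed maximal minors $f_1,\ldots,f_7$.
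In particular, these minors are independent, and the columns of $A$ form a basis of their linear syzygies.
Degree-zero endomorphisms of a nonzero homogeneous ideal are scalar.
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $c\in\operatorname{End}U$ and $1\otimes c$ preserves the kernel of $A:V\otimes U\to\kk^7$, then $c$ is scalar.
\end{itemize}

Define $g_k,f'_k,g'_k$ from $B,A',B'$ in the same way, and write $\Phi_{xy}$ for the bilinear form $\Phi(x,-,y,-)$.
The Cauchy--Binet formula gives
\[
 \det\Phi_{xy}=\sum_{k=1}^7f_k(x)g_k(y)=\sum_{k=1}^7f'_k(x)g'_k(y).
\]
These are two minimal decompositions of a tensor of rank seven.
After a change of basis in the second factorization in \eqref{factor}, we may assume that $f'$ is proportional to $f$ and $g'$ to $g$.
Then $A'=Ah$ and $B'=Bh'$ for constant invertible matrices $h,h'$.

Identify $\bar U$ with $U$ by $h$.
Then \eqref{factor} reads $\Phi_{xy}(u,u')=\Phi_{xy}(u',cu)$ for a fixed $c\in\GL(U)$.
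Applying this twice gives $\Phi_{xy}(cu,cu')=\Phi_{xy}(u,u')$.
By $(*)$ the map $c$ is scalar, so $c=\pm1$.

The divisor $\det\Phi_{xy}=0$ in $\PP^2\times\PP^2$ contains a point where both $A(x)$ and $B(y)$ are injective.
At that point $\Phi_{xy}$ has rank exactly five, so it is not alternating.
Thus $c=1$.
If $\Phi_{xy}(u,\iota u')$ is also symmetric, then it equals $\Phi_{xy}(\iota u,u')$, and $\iota$ is scalar by $(*)$.
\end{proof}

Let $\fN$ be the scheme of pairs $(A,B)$ such that $\langle A(x)u,B(y)u'\rangle$ is symmetric in $u,u'$.
It is defined by $9\cdot15=135$ equations in a space of dimension $252$.
Let $\fN^\circ$ be the open set where $A$ and $B$ drop rank at finitely many points.
On reduced schemes, it is a principal $\GL_7$-bundle over the symmetric locus of $\fP^\circ$.
By Proposition \ref{symmetry}, the product of that locus with $\GL_6$ is a $\kk^*$-bundle over $\fP^\circ$.
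Hence local dimensions at corresponding points satisfy
\begin{equation}\label{dimension}
 \dim\fP^\circ=\dim\fN^\circ-49+35\ge103.
\end{equation}
Equality holds where the $135$ equations have independent differentials.
In particular, every component that meets $\fP^\circ$ has at least $103-87=16$ moduli.

\subsection{The elliptic component}

\begin{proposition}\label{torelli}
If $M^3\not\cong L^6$, then $\L=\L(E,L,M,\Pi)$ determines $(E,L,M,\Pi)$, and the orbit of its potential has dimension $87$.
\end{proposition}
\begin{proof}
Let $t$ be any hyperplane section of $\L$, and let $\tau_i:G_i\to G_{i+2}$ be its image in $\E^!$.
We show that $\tau=0$.
Normality gives
\[
 \Hom(G_{i+2},G_{j+2})\circ\tau_i=\tau_j\circ\Hom(G_i,G_j).
\]
For $j\gg i$, both Hom bundles are globally generated.
So in local trivializations at $x\in E$ we have $\Mat_3(\cO_x)\tau_i=\tau_j\Mat_3(\cO_x)$.
This is a two-sided ideal, so it is zero or is generated by a power of a uniformizer.
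Hence either all $\tau_i$ vanish, or there is a divisor $D$ with $G_{i+2}\cong G_i(D)$ for all $i$.

In the second case, the class $[G_{i+2}]-[G_i]\in K_0(E)$ is independent of $i$.
Since $\Psi_2\Psi_1K_{i0}=K_{i-2,0}$, the class $[\Psi_2\Psi_1L]-[L]$ is then fixed by $\Psi_2\Psi_1$.
The functor $\Psi_n$ takes a class of rank $r$, degree $d$ and determinant $\Delta$ to a class of rank $d-r$ and determinant $\Delta^{-1}\otimes L_n^{d-r}$.
Our class has rank $6$ and degree $9$, so $\Psi_2\Psi_1$ multiplies its determinant by $L^6\otimes M^{-3}$.
This contradicts the hypothesis.

Two independent members of $\Pi$ give two hyperplane sections that generate the kernel of $\L\to\E^!$.
This kernel is therefore the ideal generated by all hyperplane sections.
So $\L$ determines $\E$ and the pencil $\Pi=\ker(\E_{02}\to\F_{02})$.

The quadratic relations of $\E$ cut out the set $E\subset\PP(V^*)\times\PP(U^*)$.
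Indeed, a zero $(\lambda,\mu)$ gives a nonzero functional on $H^0(L\otimes M)$ that kills $\ker\lambda\cdot U$.
By the base-point-free pencil trick, $\ker\lambda$ has a base point $x$ and $\ker\lambda\cdot U=H^0(L\otimes M(-x))$.
Thus $\lambda$ and $\mu$ are evaluations at $x$, and we recover $E$, $L$ and $M$.

An automorphism of $\L$ acts on $E$ through the finite group preserving $L$.
If it acts trivially, then it is scalar on each generator space.
So the stabilizer in $G$ has dimension three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\,{\rm(1)} and {\rm(3)}]
The triples $(E,L,M)$ have two moduli, and pencils in a nine-dimensional space depend on fourteen parameters.
By Proposition \ref{torelli}, we have $\dim\fP_{\mathrm I}=16+87=103$.

Reducible cubics have codimension two.
So only finitely many lines divide members of a general net, and the potential of such a net lies in $\fP^\circ\cap\fP_{\mathrm I}$.
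By \eqref{dimension} and Lemma \ref{jacobian}, the variety $\fP$ has dimension $103$ there.
Hence $\fP_{\mathrm I}$ is a component, which proves (1).

By Lemma \ref{finite}, a very general member of family II lies in $\fP^\circ$, and so on a component with at least $16$ moduli.
We show that it does not lie in $\fP_{\mathrm I}$.
Each $\Phi\in\fP_{\mathrm I}$ admits a nonzero map $k:V\to\bar V$ with $\Phi(x,u,k(y),\bar u)$ symmetric in $x,y$.
Indeed, this condition is closed and holds for commutative $Z$.

For a very general member of family II, we may assume that $V$ projects onto $\mathfrak{sl}_2\subset\Mat_2$.
Then the unit $e$ of $\Mat_2$ lies in $U$.
Symmetry for $u=e$ gives
\[
 a^{-1}e\bigl(xk(y)-yk(x)\bigr)\in V\cap\Mat_2=0.
\]
Thus $xk(y)=yk(x)$ for all $x,y\in\mathfrak{sl}_2$.
For nilpotent $x$, the inclusion $\mathfrak{sl}_2k(x)\subseteq x\Mat_2$ forces $k(x)=0$.
Nilpotent elements span $\mathfrak{sl}_2$, so $k=0$.

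Our component therefore differs from $\fP_{\mathrm I}$.
The other families in Theorem \ref{A} have at most $11$ moduli, so its very general point belongs to none of the families.
This proves (3).
\end{proof}

\subsection{Deformations of $\L(p,q)$}
Put $\tau=p/q=\nu^3$ and assume that $\tau\ne\pm1$.
For at least one of the two primitive cube roots of unity $\zeta$, we have $\tau\ne\zeta^{-1}$ and $\tau^3\ne\zeta$.
With this choice,
\begin{equation}\label{psi}
 \psi(n):=\zeta^{-1-n}\tau^{n-1}\ne1\qquad\text{for }-2\le n\le1.
\end{equation}
Let $t$ be the corresponding hyperplane section of $\L=\L(p,q)$.
By \cite[Proposition 4.1 and Theorem 4.3]{LO2}, the quotient $\C$ is the restriction to $J$ of the quantum polynomial algebra with relations
\[
 z_2z_1=\zeta\nu z_1z_2,\qquad z_3z_2=\nu z_2z_3,\qquad z_3z_1=(\zeta\nu)^{-1}z_1z_3.
\]
The periodicity $\phi$ defined by $t$ multiplies $z_1,z_2,z_3$ by $1,\zeta^2,\zeta$.

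For $w\in\ZZ^3$ with $w_1+w_2+w_3=3$, define a character $\chi$ on monomials by $xz^w=\chi(x)z^w\phi(x)$.
Its values $\chi_k=\chi(z_k)$ are
\[
 \chi_1=(\zeta\nu)^{w_3-w_2},\qquad
 \chi_2=\zeta^{-2}(\zeta\nu)^{w_1}\nu^{-w_3},\qquad
 \chi_3=\zeta^{-1}(\zeta\nu)^{-w_1}\nu^{w_2}.
\]
It follows that
\begin{equation}\label{ratios}
 \chi_2/\chi_3=\psi(w_1),\qquad\chi_3/\chi_1=\psi(w_2),\qquad\chi_1/\chi_2=\psi(w_3).
\end{equation}

\begin{lemma}\label{derivations}
Let $D:\C_{ij}\to\C_{i,j+2}$ be linear maps with $D(xy)=D(x)\phi(y)+xD(y)$.
Then $D(x)=xn_j-n_i\phi(x)$ for some $n_i\in\C_{i,i+2}$.
Moreover, if $n_0\in\C_{02}$ and $n_1\in\C_{13}$ satisfy $xn_1=n_0\phi(x)$ for all $x\in\C_{01}$, then $n_0=n_1=0$.
\end{lemma}
\begin{proof}
The algebra $\C$ is graded by the exponents of monomials, so we may assume that $D\ne0$ is homogeneous of weight $w$.
The generators are monomials of degree at most two, so all $w_k\ge-2$.
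Some $w_k$ is at most $1$.
By \eqref{psi} and \eqref{ratios}, the $\chi_k$ are not all equal.

For a monomial $x\in\C_{ij}$, write $D(x)=\delta(x)z^w\phi(x)$.
Then $\delta(xy)=\delta(x)+\chi(x)\delta(y)$.
So the affine maps $\lambda\mapsto\chi(x)\lambda+\delta(x)$ define a functor on the category of monomials.
It extends to the groupoid of fractions, whose morphisms are Laurent monomials.

The automorphism groups of this groupoid are the lattice of Laurent monomials of degree zero.
This lattice is abelian and $\chi$ is nontrivial on it, so it has a unique fixed point $\lambda_i$ at each object $i$.
Hence $\delta(x)=\lambda_i-\chi(x)\lambda_j$.
If $w\ge0$, then the elements $n_i=-\lambda_iz^w$ are as required.

Suppose that $w_1<0$.
Then $D$ kills all monomials in $z_2,z_3$.
Since $D\ne0$, it follows that all $\lambda_i$ are nonzero and $\chi_2=\chi_3$.
This contradicts \eqref{psi} and \eqref{ratios}.
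The other coordinates are treated in the same way.

For the last assertion, a nonzero homogeneous solution of weight $w\ge0$ would give $\chi_1=\chi_2=\chi_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\,{\rm(2)}]
Let $p\ne\pm q$.
Consider a $\kk[[h]]$-point of $\fP$ centred at the potential of $\L(p,q)$, and let $\L_h$ be the quadratic dual of its Frobenius algebra.
Both fibres are of type $72$ and have the same Hilbert matrix.
So the components of $\L_h$ are free over $\kk[[h]]$.

Lift the $t_i$ to $\L_h$.
Since $t_i$ is regular modulo $h$, the components of $e_i\L_h/t_i\L_h$ are free.
Suppose that the lifts are normalizing modulo $h^m$, and write
\[
 xt_j=t_ix'+h^mD(x),\qquad x\in(\L_h)_{ij}.
\]
The class of $D(x)$ in $\C_{i,j+2}$ is well defined and depends only on $x$ modulo $h$.
We have $D(xy)=D(x)\phi(y)+xD(y)$, and $D(t_i)=0$ because we may take $x'=t_{i+2}$ for $x=t_i$.
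So $D$ factors through $\C$, and Lemma \ref{derivations} gives elements $n_i$.
The elements $t_i-h^mn_i$ are normalizing modulo $h^{m+1}$.
In the limit we obtain a normal sequence in $\L_h$.

By Lemma \ref{duality} applied to both fibres, the associated algebras $\B$ and $\cZ$ have free components.
A flat deformation of $\Mat_3(\kk)$ is $\Mat_3(\kk[[h]])$.
So the construction of Theorem \ref{dictionary} produces $V,a,b$ over $\kk[[h]]$.
The map $v\mapsto avb^{-1}$ on $V$ has distinct eigenvalues at $h=0$, hence also generically.
By Proposition \ref{familyIII}, the geometric generic fibre belongs to family III.
Thus every arc through our point lies in $\fP_{\mathrm{III}}$, which is therefore the only component through this point.

To count its moduli, we show that forgetting $t$ is generically finite on family III.
For a given $\L$, consider the scheme of points $(t_0,t_1)\in\PP(\L_{02})\times\PP(\L_{13})$ such that $t_0\L_{23}=\L_{01}t_1$ has dimension three.
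Its tangent space at a hyperplane section consists of the pairs $(n_0,n_1)$ in the last assertion of Lemma \ref{derivations}.
This space vanishes for $\L(p,q)$, hence for the general member of family III.
So $(t_0,t_1)$ is one of finitely many isolated points.
It determines $t$, because $\C$ is a domain: if a normal sequence $t'$ has $t'_i=t_i$, then normality forces $t'_{i\pm1}$ to vanish in $\C$.
Thus $\fP_{\mathrm{III}}$ has two moduli by Theorem \ref{A}.

Finally, $\L(1,1)$ lies in $\fP_{\mathrm I}$ by Section \ref{elliptic}.
By Proposition \ref{familyII} and Lemma \ref{finite}, the algebra $\L(-1,1)$ lies in the closure of $\fP^\circ$.
So both lie on components with at least $16$ moduli.
\end{proof}

\appendix
\section{Calculations}

\begin{lemma}\label{jacobian}
At the point defined by a net of cubics without base points, the $135$ equations of $\fN$ have independent differentials.
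\end{lemma}
\begin{proof}
Here $V=\bar V=\langle x,y,z\rangle$ and $U=\Sym^2V$.
Both $A$ and $B$ are multiplication into the quotient $W$ of $\Sym^3V$ by the net.
Let $K$ be the kernel of
\[
 V\otimes{\textstyle\bigwedge^2}U\to W\otimes U,\qquad
 v\otimes(u\wedge u')\mapsto vu\otimes u'-vu'\otimes u.
\]
A relation among the differentials is a tensor $\omega\in V\otimes\bar V\otimes\bigwedge^2U$.
Differentiating in $B$ and in $A$ shows that $\omega$ lies in both $K\otimes\bar V$ and $V\otimes K$.

The cokernel of the displayed map is the quotient of $U\otimes V\otimes U$ by the interchange of the outer factors and the quadratic relations of $\F$.
It is a quotient of the three-dimensional space $\F_{14}$, so $\dim K\le45-42+3=6$.
For $l\in V$, the tensors
\[
 x\otimes(ly\wedge lz)+y\otimes(lz\wedge lx)+z\otimes(lx\wedge ly)
\]
lie in $K$ and span a $\GL(V)$-invariant space of dimension six.
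So they span $K$.

Contracting $K$ with $x^*$ and $y^*$ gives $K_x=\langle ly\wedge lz\rangle$ and $K_y=\langle lz\wedge lx\rangle$.
Their weight spaces are lines, and they have three weights in common:
\[
\begin{array}{c|c|c}
 \text{weight}&K_x&K_y\\ \hline
 x^2yz&xy\wedge xz&xz\wedge xy+yz\wedge x^2\\
 xy^2z&xy\wedge yz+y^2\wedge xz&yz\wedge xy\\
 xyz^2&yz\wedge xz+xy\wedge z^2&yz\wedge xz-xy\wedge z^2
\end{array}
\]
Hence $K_x\cap K_y=0$.
By invariance, the contraction of $\omega$ with any two independent functionals vanishes, so $\omega=0$.
\end{proof}

\begin{lemma}\label{finite}
For general $r$, the potential of the algebra $\L_r$ of Proposition \ref{familyII} lies in $\fP^\circ$.
\end{lemma}
\begin{proof}
Let $0\ne l\in S_1$, and note that $l^2\in Q$.
Left multiplication by $l$ on $(F_r)_2$ has a kernel exactly when some nonzero element $\sum c_ky_kr_k$ lies in $lS_2$.
We have $S_3=(S_1\otimes Q)\oplus\kk y_1y_2y_3$, and the six-dimensional space $lS_2$ is not contained in the first summand.
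Its intersection with that summand is therefore the five-dimensional space $l\otimes Q+S_1\otimes l^2$.

So the tensor $\sum c_ky_k\otimes r_k$ has rank at most two.
If it has rank one, then $l\in\kk y_k$ or $l^2\in\kk r_k$ for some $k$.
If it has rank two, then $l\in\langle y_j,y_k\rangle$ and $l^2\in\langle r_j,r_k\rangle$ for some $j\ne k$.
For general $r$, these conditions leave finitely many points $l\in\PP^2$.
The anti-automorphism fixing the $y_k$ gives the same conclusion for right multiplication.
\end{proof}

\begin{thebibliography}{ATV2}
\bibitem[ATV]{ATV} M. Artin, J. Tate, M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.
\bibitem[ATV2]{ATV2} M. Artin, J. Tate, M. Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. 106 (1991), 335--388.
\bibitem[BP]{BP} A. Bondal, A. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. 42 (1994), 219--260.
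\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[EP]{EP} D. Eisenbud, S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000), 127--173.
\bibitem[HMW]{HMW} H. Hu, I. Mori, W. Wu, \emph{Classification of noncommutative central conics}, arXiv:2602.03236.
\bibitem[JZ]{JZ} P. J{\o}rgensen, J. J. Zhang, \emph{Gourmet's guide to Gorensteinness}, Adv. Math. 151 (2000), 313--345.
\bibitem[LSV]{LSV} L. Le Bruyn, S. P. Smith, M. Van den Bergh, \emph{Central extensions of three-dimensional Artin--Schelter regular algebras}, Math. Z. 222 (1996), 171--212.
\bibitem[LO1]{LO1} K. Loginov, D. Orlov, \emph{Non-commutative Fano varieties and three-dimensional minifolds}, arXiv:2609.39766.
\bibitem[LO2]{LO2} K. Loginov, D. Orlov, \emph{Three-dimensional noncommutative Fano minifolds}, arXiv:2610.31250.
\bibitem[MU]{MU} I. Mori, K. Ueyama, \emph{Noncommutative Kn\"orrer's periodicity theorem and noncommutative quadric hypersurfaces}, arXiv:1905.12266.
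\bibitem[Po]{Po} A. Polishchuk, \emph{Noncommutative two-tori with real multiplication as noncommutative projective varieties}, J. Geom. Phys. 50 (2004), 162--187.
\bibitem[PP]{PP} A. Polishchuk, L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.
\bibitem[Ra]{Ra} E. M. Rains, \emph{Filtered deformations of elliptic algebras}, arXiv:2107.13540.
\bibitem[SeT]{SeT} P. Seidel, R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.
\bibitem[ST]{ST} B. Shelton, C. Tingey, \emph{On Koszul algebras and a new construction of Artin--Schelter regular algebras}, J. Algebra 241 (2001), 789--798.
\bibitem[SV]{SV} S. P. Smith, M. Van den Bergh, \emph{Noncommutative quadric surfaces}, J. Noncommut. Geom. 7 (2013), 817--856.
\bibitem[VB1]{VB1} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997), 662--679.
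\bibitem[VB2]{VB2} M. Van den Bergh, \emph{Non-commutative quadrics}, arXiv:0807.3753.
\end{thebibliography}

\end{document}
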